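\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Neighborly centrally symmetric polytopes]{Neighborly centrally symmetric polytopes by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Linial and Novik
that the largest neighborliness of a centrally symmetric $d$-polytope
with $2m$ vertices has order $d/(1+\log(m/d))$. The existence part
uses the Pythagorean theorem, the chi-square distribution and one union bound.
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with the following question:
{\bf Is there a simple reason why highly neighborly centrally symmetric
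polytopes exist?}
We begin with the terminology. A $d$-polytope $P\subset\R^d$ is
{\em centrally symmetric}, or {\em cs}, if $P=-P$. Its vertices can then be listed
as $\pm v_1,\ldots,\pm v_m$. For $1\leq k\leq m$, we call $P$
{\em $k$-neighborly} if $\{\delta_iv_i : i\in I\}$ is the vertex set of a face
for every $k$-subset $I$ of $[m]:=\{1,\ldots,m\}$ and all signs $\delta_i=\pm1$.
Write $m=n+d$, and let $k(d,n)$ be the maximum $k$ attained by a cs $d$-polytope
with $2m$ vertices. We assume $d\geq2$, since the only $1$-polytope is a segment.
Logarithms are natural.

McMullen and Shephard \cite{McMShep} determined $k(d,1)$ and $k(d,2)$,
and Schneider \cite{Schneider} showed that $k(d,n)$ grows linearly in $d$
when $n$ is fixed. The order of $k(d,n)$ for all $d$ and $n$ was found
by Linial and Novik \cite{LinNov}. Rudelson and Vershynin \cite{RV05}
independently obtained the lower bound in dual form; see \cite{Novik} for a survey.
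Here is the Linial--Novik theorem, with explicit values for its two constants.

\begin{theorem}\label{main}
For all $d\geq2$ and $n\geq0$,
$$
\frac{d}{200\left(1+\log\frac md\right)}\leq k(d,n)\leq
1+\frac{7d}{1+\log\frac md}.
$$
In particular $k(d,d)\geq d/400$: some cs $d$-polytope with $4d$ vertices
is at least $\frac{d}{400}$-neighborly.
\end{theorem}

The difficulty lies in the lower bound. In \cite{LinNov} it is deduced,
through cs transforms, from the Garnaev--Gluskin theorem on almost Euclidean
sections of the cross-polytope \cite{GarnGlus}, and the constant $1/400$
needs a separate volume ratio estimate. Other proofs come from sparse recovery.
They use angle sums of polytopes \cite{Donoho, DonTan},
Gordon's Gaussian comparison theorem \cite{RV08},
restricted isometries, verified by concentration on nets \cite{CanTao, BDDW},
unbalanced expanders \cite{BGIKS}, or the small-ball method \cite{LecMen}.
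We use none of these tools. Instead we exhibit the supporting hyperplanes
directly, and obtain the following statement, which yields both the lower bound and
the ``in particular'' part of Theorem~\ref{main}.

\begin{theorem}\label{gauss}
Let $k\geq1$ and $11k\leq d\leq m$, and let $v_1,\ldots,v_m$ be independent standard
Gaussian vectors in $\R^d$. With probability at least
$1-3^{-d/2}(m/k)^{11k}$, the set $\conv\{\pm v_1,\ldots,\pm v_m\}$ is a $k$-neighborly
cs $d$-polytope with $2m$ vertices.
\end{theorem}

The idea is as follows. Given $k$ of the points, take the shortest linear functional
that equals $1$ on them. If it does not expose the desired face, require
it to vanish at an offending point as well, and repeat.
Each step adds at least about $1/d$ to its squared length. On the other hand,
for $O(k)$ steps the squared length stays $O(k/d)$,
except with probability exponentially small in $d$. So the process stops.

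The ingredients have a history. The shortest functional is the least-squares
certificate of Fuchs \cite{Fuchs}. Cand\`es and Recht \cite{CanRec} used the
inverse chi-square law of its squared length, as we do, to treat one fixed face
when $d$ has order $k\log m$. Cand\`es and Tao \cite{CanTao} correct this functional
on exceptional sets, by an infinite series whose convergence rests
on restricted isometry. Our Lemma~\ref{greedy} is a weighted form, for hyperplanes, of the
no-dimension Helly theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT}.
The closest earlier argument we know is that of Lecu\'e and Mendelson
\cite[Theorem~B]{LecMen}. Using Maurey's empirical method, which they credit in this
setting to Oliveira, they show that it suffices to bound the lengths of the $v_i$ from above
and the least singular values of all small subfamilies from below.
What we add is the observation that the stopping argument leaves
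only finitely many explicit vectors to control, each with an exactly known law
for its length. No estimate that is uniform over a sphere is then needed.

Section~2 proves the upper bound. It is the volume argument of \cite{LinNov},
which descends from Danzer and Gr\"unbaum \cite{DanzGr}.
We dispense with its packing lemma by counting overlaps, as Barvinok and Novik
\cite{BarvNov} did for edges. Section~3 contains the stopping argument,
and Section~4 applies it to Gaussian vectors to prove Theorem~\ref{gauss}
and the lower bound. No proof below relies on any of the works cited.

\section{An upper bound on $k(d,n)$}
Let $P$ be a $k$-neighborly cs $d$-polytope with vertices $\pm v_1,\ldots,\pm v_m$,
and let $\|\cdot\|_P$ be the norm whose unit ball is $P$.
We use neighborliness only through the following standard fact.

\begin{lemma}\label{norm}
If at most $k$ of the real numbers $x_1,\ldots,x_m$ are nonzero, then
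$\|\sum_i x_iv_i\|_P=\sum_i|x_i|$. In particular, $v_1,\ldots,v_k$ are linearly
independent, and so $k\leq d$.
\end{lemma}

\begin{proof}
Choose a $k$-set $I$ containing the support of $x$, and signs with
$\delta_ix_i=|x_i|$ for $i\in I$. The points $\delta_iv_i$, $i\in I$, lie on a proper face,
so some linear functional $f$ equals $1$ at all of them and is at most $1$ on $P$.
Hence $\|\sum_i x_iv_i\|_P\geq f(\sum_i x_iv_i)=\sum_i|x_i|$.
The reverse inequality is the triangle inequality.
\end{proof}

We now prove the upper bound in Theorem~\ref{main}. We may assume $k\geq2$.
Put $s:=\lfloor k/2\rfloor$, so that $1\leq s\leq d/2$.
For each sequence $a\in[m]^s$ let
$$
z_a:=v_{a_1}+\cdots+v_{a_s}
\qquad\mbox{and}\qquad
P_a:=z_a+\frac s2\Int P\subseteq\frac{3s}2P.
$$

Suppose that $P_a$ meets $P_b$, and that exactly $h$ of the $s$ entries of $b$
do not occur in $a$. Then $z_b-z_a=\sum_i x_iv_i$, where $x_i$ is the number of
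occurrences of $i$ in $b$ minus the number in $a$. At most $2s\leq k$ of the $x_i$ are
nonzero, their sum is $0$, and the positive ones add up to at least $h$.
By Lemma~\ref{norm},
$$
2h\leq\|z_b-z_a\|_P<s.
$$
Given $a$, there are at most $2^s$ choices for the set of positions of these $h$ entries,
and then at most $m^hs^{s-h}\leq(ms)^{s/2}$ choices for $b$.
Thus no point lies in $P_b$ for more than $2^s(ms)^{s/2}$ of the $m^s$ sequences $b$.
Comparing volumes gives
$$
m^s\leq 2^s(ms)^{s/2}\cdot3^d,
\qquad\mbox{that is,}\qquad
\left(\frac m{4s}\right)^s\leq9^d.
$$
Since $4s\leq2d$, we get $s\log\frac m{2d}\leq d\log9$. Adding
$s(1+\log2)\leq\frac d2(1+\log2)$ yields $s(1+\log\frac md)<3.1\,d$,
and the bound follows from $k\leq2s+1$. \qed

\section{Faces and obstructions}
From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean
scalar product and norm. Let $k,\ell\geq1$ be integers with $k+\ell\leq d\leq m$.
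Let $v_1,\ldots,v_m\in\R^d$ be vectors any $d$ of which are linearly independent,
and put $P:=\conv\{\pm v_1,\ldots,\pm v_m\}$.

Fix a $k$-set $I\subset[m]$ and signs $\delta=(\delta_i)_{i\in I}$.
For $J\subseteq[m]\setminus I$ with $|J|\leq\ell$, the affine subspace
$$
A_J:=\{y\in\R^d:\ \langle y,\delta_iv_i\rangle=1\mbox{ for }i\in I,\quad
\langle y,v_j\rangle=0\mbox{ for }j\in J\}
$$
is nonempty by linear independence. Let $y_J$ be its shortest vector.
We call $J$ an {\em obstruction} for $(I,\delta)$ if $|J|=\ell$ and
\begin{equation}\label{long}
\|y_J\|^2\geq\sum_{j\in J}\frac1{\|v_j\|^2}.
\end{equation}

\begin{lemma}\label{greedy}
If $(I,\delta)$ has no obstruction, then $\{\delta_iv_i:i\in I\}$ is the vertex set
of a face of $P$.
\end{lemma}

\begin{proof}
The empty set satisfies (\ref{long}). Among the sets $J\subseteq[m]\setminus I$ of size
at most $\ell$ that satisfy (\ref{long}), choose a largest one. By assumption $|J|<\ell$.

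Suppose that $|\langle y_J,v_j\rangle|\geq1$ for some $j\notin I$.
Then $j\notin J$; put $K:=J\cup\{j\}$. Since $y_K$ lies in $A_J$, whose shortest vector
is $y_J$, the difference $y_K-y_J$ is orthogonal to $y_J$. Moreover,
$$
\|y_K-y_J\|\cdot\|v_j\|\geq|\langle y_K-y_J,v_j\rangle|=|\langle y_J,v_j\rangle|\geq1.
$$
By the Pythagorean theorem, $\|y_K\|^2\geq\|y_J\|^2+1/\|v_j\|^2$.
So $K$ satisfies (\ref{long}), contrary to the choice of $J$.

Hence $|\langle y_J,v_j\rangle|<1$ for all $j\notin I$. The functional
$\langle y_J,\cdot\rangle$ therefore equals $1$ at the points $\delta_iv_i$, $i\in I$,
and is less than $1$ at all the other points $\pm v_j$. It exposes the face
$\conv\{\delta_iv_i:i\in I\}$, which is a simplex with these $k$ vertices.
\end{proof}

It remains to find vectors for which no pair $(I,\delta)$ has an obstruction.

\section{Gaussian configurations without obstructions}
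Let $v_1,\ldots,v_m$ be as in Theorem~\ref{gauss}, and take $\ell:=10k$.
Almost surely any $d$ of these vectors are linearly independent, so Section~3 applies.
Recall that $\chi^2_r$ is the law of the squared length $Z$ of a standard Gaussian
vector in $\R^r$, and that
\begin{equation}\label{mgf}
\E\,e^{tZ}=(1-2t)^{-r/2}\qquad\mbox{for }t<1/2.
\end{equation}

\begin{lemma}\label{prob}
Fix $I$, $\delta$ and an $\ell$-set $J\subseteq[m]\setminus I$. The probability that $J$
is an obstruction for $(I,\delta)$ is at most $3^{-d/2}\,6^{11k/2}$.
\end{lemma}

\begin{proof}
Let $b:=\frac1k\sum_{i\in I}\delta_iv_i$. Consider the family $\mathcal U$ consisting of the
vectors $\delta_iv_i-b$, $i\in I$, and $v_j$, $j\in J$, and let $W$ be its linear span.
The first $k$ of these vectors sum to zero, while $\mathcal U$ and $b$ together span a space
of dimension $11k$. So $\dim W=11k-1$ and $b\notin W$. Let $p$ be the orthogonal
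projection of $b$ to $W^\perp$. Then
$$
A_J=\{y\in W^\perp:\langle y,p\rangle=1\},
\qquad\mbox{and hence}\qquad\|y_J\|=1/\|p\|.
$$

The vector $\sqrt k\,b$ is standard Gaussian. It is jointly Gaussian with $\mathcal U$ and
uncorrelated with each member of $\mathcal U$, so it is independent of $\mathcal U$.
Conditioning on $\mathcal U$, we see that $X:=k\|p\|^2$ has law $\chi^2_{d-11k+1}$
and is independent of $\mathcal U$. In particular, $X$ is independent of
$Y:=\sum_{j\in J}\|v_j\|^2$, which has law $\chi^2_{\ell d}$.

If $J$ is an obstruction, then (\ref{long}) and the Cauchy--Schwarz inequality give
$k/X\geq\ell^2/Y$. As $\ell=10k$, this says that $\frac{Y}{4\ell}-\frac{5X}2\geq0$.
By Markov's inequality and (\ref{mgf}), the probability of this event is at most
$$
\E\,e^{Y/(4\ell)}\cdot\E\,e^{-5X/2}
=\left(1-\frac1{2\ell}\right)^{-\ell d/2}6^{-(d-11k+1)/2}
\leq2^{d/2}\,6^{-(d-11k)/2}.
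$$
The last step uses Bernoulli's inequality $(1-\frac1{2\ell})^\ell\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Since $\binom mr\leq(em/r)^r$, the number of triples $(I,\delta,J)$ is at most
$$
2^k\binom mk\binom m{10k}\leq\left(\frac{2e^{11}}{10^{10}}\right)^k
\left(\frac mk\right)^{11k}.
$$
We have $2e^{11}6^{11/2}<2\cdot60000\cdot20000<10^{10}$. So by Lemma~\ref{prob},
the probability that some triple gives an obstruction is at most $3^{-d/2}(m/k)^{11k}$.
If none does, Lemma~\ref{greedy} shows that every set $\{\delta_iv_i:i\in I\}$ with $|I|=k$ is
the vertex set of a face. In particular, all $2m$ points $\pm v_i$ are vertices.
By linear independence they are distinct and span $\R^d$.
\end{proof}

We can now prove the lower bound in Theorem~\ref{main}. Put $L:=1+\log\frac md\geq1$ and
$\kappa:=d/(100L)$. We must show that $k(d,n)\geq\kappa/2$.
Any $m$ distinct antipodal pairs of unit vectors that span $\R^d$ are the vertices of a cs
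$d$-polytope. Thus $k(d,n)\geq1$, and we may assume $\kappa\geq1$.
Take $k:=\lfloor\kappa\rfloor\geq\kappa/2$, and note that $11k\leq d$.
From $\log L\leq L-1$ we get
$$
\log\frac m\kappa=\log100+\log L+(L-1)\leq\log100+2(L-1)\leq L\log100.
$$
The function $t\log(m/t)$ increases on $(0,m/e]$, and $k\leq\kappa\leq m/100$. Therefore
$$
11k\log\frac mk\leq11\kappa\log\frac m\kappa\leq\frac{11\log100}{100}\,d
<0.51\,d<\frac d2\log3.
$$
So the probability in Theorem~\ref{gauss} is positive, and $k(d,n)\geq k\geq\kappa/2$.

Finally, for $n=d$ the bound reads $k(d,d)\geq d/(200(1+\log2))$, and
$200(1+\log2)<339<400$. This completes the proof of Theorem~\ref{main}. \qed

\section{Concluding remarks}
The vector $y_J$ depends on the set $J$, and not on the order in which its elements
were found. This is why the union bound runs over $\binom m\ell$ sets rather than
$m^\ell$ sequences, and why it produces the correct factor $\log(m/k)$ rather than $\log m$.

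The second theorem of \cite{LinNov}, that a $2$-neighborly cs $d$-polytope $P$ has no more than
$2^d$ vertices, can also be read off from Lemma~\ref{norm}. Distinct vertices are
at distance $2$ in $\|\cdot\|_P$, so the translates of $\Int P$ by the vertices are
disjoint subsets of $2P$, and one compares volumes. This is the argument given in \cite{Novik}.

Our constants were chosen for easy arithmetic. The heavier methods of
\cite{Donoho, DonTan, RV08} give better ones for Gaussian polytopes.
Like those methods, ours is probabilistic, and it does not provide the explicit
construction asked for in \cite{LinNov}.

\end{document}
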